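\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\numberwithin{equation}{section}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\N}{N}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Dense packings via lifts of codes beyond division rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exponential order of the packing density of random lifts of codes to an arbitrary order $\calO$ in a semisimple $\IQ$-algebra. It is governed by one invariant, read off from the right ideals of $\calO$. Either the lifts attain the Minkowski--Hlawka bound with the full gain from their symmetries, or they miss it exponentially. The first case holds for the integral group ring of every finite group, and for the Hurwitz order over $\IZ[\zeta_m]$ for every $m$ prime to $6$. We also show that every finite group $G$ acts faithfully on a lattice of dimension $n=O(|G|\log^2|G|)$ and density at least $2^{-n-o(n)}$, which can be sampled in polynomial time. We do not improve the best known lower bound for the packing density.
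\end{abstract}
\maketitle

\section{Introduction}

A lattice $\Lambda\subset\IR^n$ with shortest vector length $\lambda_1(\Lambda)$ and covolume $\Vol(\Lambda)$ defines a sphere packing of density
$$\Delta(\Lambda)=\frac{V_n\,\lambda_1(\Lambda)^n}{2^n\Vol(\Lambda)},$$
where $V_n$ is the volume of the unit ball. Write $\Delta_n$ for the supremum of these densities. The Minkowski--Hlawka theorem \cite{Hlawka} gives $\Delta_n\geq 2\cdot2^{-n}$, and Rogers \cite{Rogers47} gained a factor of order $n$. Vance \cite{Vance} and Venkatesh \cite{Venkatesh} gained more by averaging over lattices with prescribed symmetries, coming from the Hurwitz integers and from cyclotomic fields respectively. Klartag \cite{Klartag} then proved $\Delta_n\geq cn^22^{-n}$. Combining his method with cyclotomic symmetry gives $\Delta_n\geq cn^2\log\log n\cdot2^{-n}$. This is due to Abuya, Gargava and Zhao \cite{AGZ} along a sequence of dimensions, and to Gargava, Gr\"obner and Simkin \cite{GGS} in all large dimensions.

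Gargava and Serban \cite{GS}, following \cite{Loeliger,Moustrou,Campello}, unified the symmetric constructions by lifting codes to an order in a $\IQ$-division ring. The absence of zero divisors is essential to their averaging argument, and it has two costs. It confines the symmetry group to Amitsur's list \cite{Amitsur}, which contains only one non-solvable group. It also obstructs the combination of the gains of Vance and Venkatesh, because the Hamilton quaternions over $\IQ(\zeta_m)$ form a division ring only when $2$ has odd order modulo $m$. In this paper we remove the hypothesis and find the exact condition that replaces it.

Let $\calO$ be an order in a semisimple $\IQ$-algebra $A$ of dimension $d$. Let $G_0\subset\calO^\times$ be a finite group, and fix a Euclidean norm on $A_\IR=A\otimes\IR$ which is invariant under left multiplication by $G_0$. For a prime $p$ and $h\in(\calO/p\calO)^t$, consider the lift
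$$\Lambda_h=\{x\in\calO^t:\ x_1h_1+\dots+x_th_t\equiv0\bmod p\}.$$
It is a $G_0$-invariant lattice of dimension $n=dt$. For a non-zero right ideal $J\subseteq A$ of dimension $j$ over $\IQ$, put
\begin{equation}\label{eq:sigma}
\sigma(J)=\sqrt{\frac jd}\cdot\frac{\Vol(\calO\cap J)^{1/j}}{\Vol(\calO)^{1/d}},\qquad\sigma(\calO)=\min_J\sigma(J).
\end{equation}
Taking $J=A$ shows that $\sigma(\calO)\leq1$, with equality if $A$ is a division ring. Our first result is proved in Section \ref{sec:bounds} from the averaging formula of Section \ref{sec:average}.

\begin{theorem}\label{thm:main}
Fix $\calO$, $G_0$ and the norm, let $0<\varepsilon<1$, and choose $h$ uniformly at random.
\begin{enumerate}
\item We have
$$\lim_{t\to\infty}\limsup_{p\to\infty}\IP\left(\left|\Delta(\Lambda_h)^{1/n}-\frac{\sigma(\calO)}2\right|>\varepsilon\right)=0.$$
\item If $\sigma(\calO)=1$, then
$$\liminf_{t\to\infty}\liminf_{p\to\infty}\IP\left(\Delta(\Lambda_h)\geq\frac{\varepsilon|G_0|}{2^n}\right)\geq1-\varepsilon.$$
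In particular, some lifts have density at least $(1-o(1))|G_0|2^{-n}$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

In Section \ref{sec:prelim} we verify the condition $\sigma(\calO)=1$ in two families.

\begin{theorem}\label{thm:examples}
With their natural norms, the following orders satisfy $\sigma(\calO)=1$:
\begin{enumerate}
\item the group ring $R[G]$, for any finite group $G$ and any order $R$ in a $\IQ$-division ring;
\item the order $\calH\otimes\IZ[\zeta_m]$, where $\calH$ is the Hurwitz order and $m$ is prime to $6$.
\end{enumerate}
\end{theorem}

The quantity optimized in \cite{Venkatesh,GS} is the ratio $|G_0|/d$. For cyclotomic fields its maximal order is $e^\gamma\log\log d$, where $\gamma$ is Euler's constant. For the quaternion division rings of \cite{GS}, the parity condition reduces it to order $(\log\log d)^{7/24}$. In the second family above it equals $6m/\varphi(m)$. By Mertens' theorem, this is $(2e^\gamma+o(1))\log\log d$ when $m$ is the product of the primes from $5$ up to a growing bound. So the two gains can be combined, and the resulting non-commutative groups have twice the cyclotomic ratio.

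In Theorem \ref{thm:main} the order is fixed and the rank grows. Section \ref{sec:effective} gives a version for group rings which is uniform in the group and uses only small primes.

\begin{theorem}\label{thm:uniform}
Let $G$ be a finite group, let $k\geq4$ and $n=2k|G|$, and let $p$ be a prime with $n^2\leq p\leq2n^2$. For all but a proportion $1/n$ of the matrices $h\in M_k(\IF_p[G])$, the $G$-invariant lattice
$$L_h=\{(x,y)\in\IZ[G]^k\times\IZ[G]^k:\ y\equiv xh\bmod p\}$$
satisfies
$$\Delta(L_h)\geq\frac{n^{-4|G|}}{5\sqrt n}\cdot2^{-n}.$$
In particular $\Delta(L_h)\geq2^{-n-o(n)}$ whenever $k/\log(2|G|)\to\infty$.
\end{theorem}

We should say plainly what is not achieved. These results do not improve the lower bound on $\Delta_n$ from \cite{GGS}. They also give no deterministic polynomial time construction at the Minkowski--Hlawka bound. What they settle is for which orders, in large rank, random lifts reach that bound.

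The closest earlier work is \cite{GGS}, which treats orders in products of cyclotomic fields. The support exponents used there are the commutative counterpart of \eqref{eq:sigma}. The observation that congruences between components suppress short vectors in proper subspaces is also taken from there. Our averaging formula is of the type of Rogers' \cite{Rogers55}, and we prove it by counting matrices of given rank in the manner of Katznelson \cite{Katznelson}; for number fields see \cite{GSV}. The use of information sets together with a transitive group comes from the theory of group codes, see Bazzi and Mitter \cite{BM}. Theorem \ref{thm:uniform} is a Euclidean analogue of results on random quasi-abelian codes \cite{BM,FL}.

\section{Preliminaries on orders}\label{sec:prelim}

\subsection{Heights}
Neither $\sigma(J)$ nor the density changes when the norm is rescaled. Unless stated otherwise, we assume that $\Vol(\calO)=1$. For a $\IQ$-subspace $M\subseteq A^s$ we write $M_\IR=M\otimes\IR$ and define the height
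$$H(M)=\Vol(M\cap\calO^s),$$
where the covolume is taken in $M_\IR$. By a theorem of Schmidt \cite{Schmidt}, the number of subspaces of $A^s$ with $H(M)\leq X$ is $O(X^{sd})$. Hence the minimum in \eqref{eq:sigma} is attained, and
\begin{equation}\label{eq:converge}
\sum_{M\subseteq A^s}H(M)^{-t}<\infty\qquad\text{for }t>sd.
\end{equation}

We need one more fact from \cite{Schmidt}. Let $K$ be a number field. Give $K\otimes\IR$ the multiple of the form $\sum_\tau|\tau x|^2$ for which $\calO_K$ has covolume one, where $\tau$ runs over the embeddings of $K$ into $\mathbb C$. Suppose that a $K$-subspace $U\subseteq K^s$ has Pl\"ucker vector $w$, and let $\mathfrak c$ be the fractional ideal generated by the entries of $w$. Then
\begin{equation}\label{eq:plucker}
\Vol(U\cap\calO_K^s)=\N(\mathfrak c)^{-1}\prod_\tau\|\tau w\|_2.
\end{equation}

\subsection{Group rings}
Let $G$ be a finite group. By a \emph{signed group ring} of $G$ over $\calO$ we mean a ring $\calO'=\bigoplus_{g\in G}\calO u_g$ in which $u_1=1$, the $u_g$ commute with $\calO$, and $u_gu_{g'}=\pm u_{gg'}$. We give it the norm $\|\sum x_gu_g\|^2=\sum\|x_g\|^2$. The ordinary group ring is the case where all signs are positive.

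\begin{prop}\label{prop:group}
Every signed group ring $\calO'$ over $\calO$ satisfies $\sigma(\calO')=\sigma(\calO)$.
\end{prop}

\begin{proof}
A right ideal $I$ of $A$ gives the right ideal $\bigoplus_gIu_g$, which has the same value of $\sigma$. Thus $\sigma(\calO')\leq\sigma(\calO)$.

For the converse, write $G=\{g_1,\dots,g_N\}$, and let $J$ be a right ideal of $\calO'\otimes\IQ$ of dimension $j>0$. Let $\pi_i:J_\IR\to A_\IR$ be the coefficient of $u_{g_i}$. The squared Hilbert--Schmidt norms of the maps $\pi_i$ add up to $j$. Right multiplication by the $u_g$ acts on $J_\IR$ by isometries and permutes the $\pi_i$ transitively, up to sign. Therefore
\begin{equation}\label{eq:HS}
\|\pi_i\|_{\mathrm{HS}}^2=j/N\qquad\text{for all }i.
\end{equation}

Put $F_i=\{x\in J:\pi_1x=\dots=\pi_{i-1}x=0\}$ and $J_i=\pi_i(F_i)$. Each $J_i$ is a right ideal of $A$, and the dimensions $j_i=\dim J_i$ add up to $j$. Let $E_i$ be the orthogonal complement of $(F_{i+1})_\IR$ in $(F_i)_\IR$. Let $\Gamma_i$ be the orthogonal projection of $F_i\cap\calO'$ to $E_i$. Then $\Vol(J\cap\calO')=\prod\Vol(\Gamma_i)$, the product being over the $i$ with $j_i>0$.

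The map $\pi_i$ takes $E_i$ isomorphically onto $(J_i)_\IR$, and it takes $\Gamma_i$ into $\calO\cap J_i$. By \eqref{eq:HS} and the inequality of arithmetic and geometric means, its Jacobian on $E_i$ is at most $(j/(Nj_i))^{j_i/2}$. Since $H(J_i)\geq(\sigma(\calO)^2d/j_i)^{j_i/2}$, we obtain
$$\Vol(\Gamma_i)\geq\left(\frac{Nj_i}{j}\right)^{j_i/2}H(J_i)\geq\left(\sigma(\calO)^2\,\frac{Nd}{j}\right)^{j_i/2}.$$
Multiplying over $i$ gives $\sigma(J)\geq\sigma(\calO)$.
\end{proof}

A division ring has no proper non-zero right ideal, so this proves the first part of Theorem \ref{thm:examples}.

\begin{example}
The invariant depends on the order, and maximal orders can be a poor choice. Let $A=M_\ell(\IQ)$ with $\ell=2^b$, and use the Hilbert--Schmidt norm. For $\calO=M_\ell(\IZ)$, every non-zero right ideal has dimension at least $\ell$ and height at least one. The matrices supported on the first row give equality in both. So $\sigma(M_\ell(\IZ))=\ell^{-1/2}$.

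Now let $G_0$ be the group of order $2\ell^2$ formed by the $b$-fold tensor products of signed $2\times2$ permutation matrices. Its integral span is a signed group ring of $(\IZ/2\IZ)^{2b}$ over $\IZ$. This is an order in the same algebra, with the same norm, and it has $\sigma=1$.
\end{example}

\subsection{Hurwitz orders over cyclotomic fields}
Let $K=\IQ(\zeta_m)$ with $m$ prime to $6$, and put $f=\varphi(m)$. Identify $A=\left(\frac{-1,-1}{K}\right)$ with $K^4$ by means of the basis $1,\mathbf i,\mathbf j,\mathbf k$, and use the norm of \eqref{eq:plucker}. This norm is invariant under left multiplication by the $24$ units of $\calH$ and by $\zeta_m$. Together they generate a group $G_0$ of order $24m$.

\begin{prop}\label{prop:hurwitz}
The order $\calO=\calH\otimes\calO_K$ satisfies $\sigma(\calO)=1$.
\end{prop}

\begin{proof}
In this proof we keep the normalization $\Vol(\calO_K)=1$. The lattice $\calO_K^4$ has index $2^f$ in $\calO$, so $\Vol(\calO)=2^{-f}$.

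If $A$ is a division ring there is nothing to prove. Otherwise $A\cong M_2(K)$, and a proper non-zero right ideal $J$ has dimension two over $K$. It is generated by a non-zero nilpotent element
$$\nu=a\mathbf i+b\mathbf j+c\mathbf k,\qquad a^2+b^2+c^2=0.$$
After permuting $\mathbf i,\mathbf j,\mathbf k$ cyclically, we may assume $a\neq0$. Then $J$ has the basis $\nu=(0,a,b,c)$ and $\nu\mathbf i=(-a,0,c,-b)$. Its Pl\"ucker vector is proportional to $(a,b,c,c,-b,a)$. With $\mathfrak c=(a,b,c)$, formula \eqref{eq:plucker} gives
$$\Vol(J\cap\calO_K^4)=2^{f/2}\N(\mathfrak c)^{-1}\prod_\tau\left(|\tau a|^2+|\tau b|^2+|\tau c|^2\right)^{1/2}.$$

Consider the four numbers $w=a\pm b\pm c$. None of them is zero. Otherwise $a^2\pm ab+b^2=0$, and $K$ would contain a primitive cube root of unity. Moreover $w^2\in2\mathfrak c^2$, and since $2$ is unramified in $K$ this forces $w\in2\mathfrak c$. Hence $|\N(w)|\geq2^f\N(\mathfrak c)$. At each embedding,
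$$|\tau a|^2+|\tau b|^2+|\tau c|^2=\frac14\sum_w|\tau w|^2\geq\prod_w|\tau w|^{1/2}.$$
It follows that $\Vol(J\cap\calO_K^4)\geq2^{3f/2}$. This lattice has index at most $2^f$ in $J\cap\calO$, so $\Vol(J\cap\calO)\geq2^{f/2}$. With $j=2f$ and $d=4f$ we conclude that $\sigma(J)\geq2^{-1/2}\cdot2^{1/4}\cdot2^{1/4}=1$.
\end{proof}

This completes the proof of Theorem \ref{thm:examples}.

\section{An averaging result for lifts to any order}\label{sec:average}

We view an $s$-tuple of vectors in $\calO^t$ as an $s\times t$ matrix $X$. Let $M(X)\subseteq A^s$ be the right $A$-submodule generated by the columns of $X$. For $s=1$ this is the right ideal generated by the coordinates of the vector. For a submodule $M\subseteq A^s$, we write $M_\IR^t$ for the space of matrices whose columns lie in $M_\IR$.

\begin{theorem}\label{thm:average}
Let $t>sd$. Let $\Omega\subset(A_\IR^t)^s$ be a bounded convex set, and let $\calM$ be a set of non-zero right submodules of $A^s$. Then
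$$\lim_{p\to\infty}\IE_h\,\#\{X\in\Lambda_h^s\cap p^{1/t}\Omega:\ M(X)\in\calM\}=\sum_{M\in\calM}\frac{\operatorname{vol}(\Omega\cap M_\IR^t)}{H(M)^t},$$
where $\operatorname{vol}$ denotes Euclidean volume in $M_\IR^t$.
\end{theorem}

\begin{proof}
Put $R=p^{1/t}$. Implied constants may depend on $\calO$, the norm, $s$, $t$ and $\Omega$, but not on $p$ or $M$.

Let $X\in R\Omega$ have entries in $\calO$, and let $u=\dim_\IQ M(X)$. In a fixed integral basis, the map $h\mapsto Xh$ from $\calO^t$ to $\calO^s$ is an integer matrix of rank $u$ with entries $O(R)$. Its minors are $O(R^{sd})=o(p)$. For large $p$ it therefore has rank $u$ modulo $p$ as well, and so $\IP(X\in\Lambda_h^s)=p^{-u}=R^{-ut}$. Thus the average equals
$$\sum_{M\in\calM}R^{-t\dim M}\,\#\{X\in(\calO^t)^s\cap R\Omega:\ M(X)=M\}.$$

Fix $M$ of dimension $u$. The matrices counted lie in the lattice $(M\cap\calO^s)^t$, which has covolume $H(M)^t$. A point of this lattice with $M(X)\neq M$ has columns which do not span $M$ over $\IQ$. As $t\geq u$, such points lie on a proper subvariety of $M_\IR^t$, and they are negligible as $R\to\infty$. So the term of index $M$ tends to $\operatorname{vol}(\Omega\cap M_\IR^t)H(M)^{-t}$.

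It remains to exchange the limit and the sum. Suppose that the term of index $M$ is non-zero, and take a matrix $X$ counted by it. Multiplying the columns of $X$ on the right by a fixed basis of $\calO$, we obtain vectors of $M\cap\calO^s$ which span $M$ and have length $O(R)$. Hence $(M\cap\calO^s)^t$ has covering radius $O(R)$. The Vorono\"i cells of its points in $R\Omega$ then lie in a ball of radius $O(R)$, so there are $O(R^{ut}H(M)^{-t})$ such points. Each term is therefore $O(H(M)^{-t})$, and dominated convergence applies by \eqref{eq:converge}.
\end{proof}

For $s=1$ and $A$ a division ring, the only term is $M=A$, and we recover a mean value formula of Siegel's type as in \cite{GS}. In general every right ideal contributes a term.

\section{Density bounds}\label{sec:bounds}

We now prove Theorem \ref{thm:main}. Write $\sigma=\sigma(\calO)$. The lattice $\Lambda=p^{-1/t}\Lambda_h$ has covolume at most one. Equality holds when $h_1$ is invertible modulo $p$, which happens with probability $1-O(1/p)$.

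Given $v>0$, let $B\subset A_\IR^t$ be the closed ball of volume $v$ about the origin, and let $r$ be its radius. When $\Vol(\Lambda)=1$, we have $\Delta(\Lambda)>v2^{-n}$ if and only if $\Lambda\cap B=\{0\}$. For a non-zero right ideal $J$ of dimension $j$, let $Z_J$ be the number of $x\in\Lambda_h\cap p^{1/t}B$ with $M(x)=J$. By Theorem \ref{thm:average}, $\IE Z_J$ tends as $p\to\infty$ to
\begin{equation}\label{eq:mu}
\mu_J=\frac{V_{jt}\,r^{jt}}{H(J)^t}=\kappa_j(t)\,v^{j/d}\,\sigma(J)^{-jt},\qquad\kappa_j(t)=\frac{V_{jt}}{V_{dt}^{\,j/d}}\left(\frac jd\right)^{jt/2}.
\end{equation}
The same convergence holds for sums over any set of ideals. We have $\kappa_d(t)=1$, and Stirling's formula gives
\begin{equation}\label{eq:kappa}
\kappa_j(t)\asymp t^{-(1-j/d)/2}.
\end{equation}
Here and in the rest of this section, implied constants do not depend on $t$.

\subsection{The case $\sigma=1$}
Take $v=\varepsilon|G_0|$. Since $\sigma(J)\geq1$ for every $J$, equations \eqref{eq:mu}, \eqref{eq:kappa} and \eqref{eq:converge} give, for $t>d$,
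$$\sum_{J\neq A}\mu_J\ll t^{-1/(2d)}\sum_J\sigma(J)^{-(d+1)\dim J}\ll t^{-1/(2d)}.$$
If $M(x)=A$ and $gx=x$ with $g\in G_0$, then $(g-1)A=0$, so $g=1$. Thus $G_0$ acts freely on the vectors counted by $Z_A$, and $Z_A$ is a multiple of $|G_0|$. Markov's inequality yields
$$\limsup_{p\to\infty}\IP(\Lambda\cap B\neq\{0\})\leq\frac{\mu_A}{|G_0|}+\sum_{J\neq A}\mu_J=\varepsilon+O(t^{-1/(2d)}).$$
This proves part (2).

\subsection{The lower bound in general}
Fix $0<\lambda<1$ and take $v=(\lambda\sigma)^n$. Then
$$\sum_J\mu_J\ll\sum_J\left(\frac{\lambda\sigma}{\sigma(J)}\right)^{t\dim J}.$$
Each term decreases to zero as $t\to\infty$, and the sum is finite for $t=d+1$ by \eqref{eq:converge}. So the sum tends to zero, and $\Delta(\Lambda)^{1/n}>\lambda\sigma/2$ with probability tending to one.

\subsection{The upper bound}
Fix $\lambda>1$, take $v=(\lambda\sigma)^n$, and choose $J$ with $\sigma(J)=\sigma$. Put $j=\dim J$. By \eqref{eq:mu} and \eqref{eq:kappa},
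$$\mu_J\gg t^{-1/2}\lambda^{jt},\qquad\mu_{J'}\ll\lambda^{(j-1)t}\quad\text{for every right ideal }J'\subsetneq J,$$
where we set $\mu_0=1$. We show by a second moment argument that $Z_J>0$ with probability tending to one.

Let $t>2d$, and let $\calM$ be the set of submodules of $J\oplus J$ which project onto both summands. Theorem \ref{thm:average} with $s=2$ gives
$$\lim_{p\to\infty}\IE Z_J^2=\sum_{M\in\calM}\nu_M,\qquad\nu_M=\frac{\operatorname{vol}\big((B\times B)\cap M_\IR^t\big)}{H(M)^t}.$$
The term $M=J\oplus J$ equals $\mu_J^2$. We bound the other terms in two ways.

First, let $J'=\{y:(0,y)\in M\}$. This is a right ideal strictly contained in $J$. Project $M\cap\calO^2$ to the first coordinate. The kernel is $\calO\cap J'$, and the image is a sublattice of finite index in $\calO\cap J$. The corresponding projection of $(B\times B)\cap M_\IR^t$ lies in $B\cap J_\IR^t$, and its fibres are balls of radius at most $r$ in translates of $(J'_\IR)^t$. Fubini's theorem, with each Haar measure normalized by the corresponding lattice, gives
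\begin{equation}\label{eq:first}
\nu_M\leq\mu_J\,\mu_{J'}\ll t^{1/2}\lambda^{-t}\mu_J^2.
\end{equation}

Second, $B\times B$ lies in a ball of radius $\sqrt2\,r=O(\sqrt t)$. Hence there is a constant $C$, independent of $t$ and $M$, such that
\begin{equation}\label{eq:second}
\nu_M\leq(C/H(M))^t.
\end{equation}

Apply \eqref{eq:first} to the finitely many $M\neq J\oplus J$ with $H(M)\leq2C$. By \eqref{eq:second} and \eqref{eq:converge}, the remaining $M\neq J\oplus J$ contribute $o(1)$ in total. Since $\mu_J\to\infty$, we obtain $\sum_M\nu_M=(1+o(1))\mu_J^2$. Chebyshev's inequality now shows that $Z_J>0$, and hence that $\Delta(\Lambda)^{1/n}\leq\lambda\sigma/2$, with probability tending to one. Letting $\lambda$ approach one from both sides proves part (1). \qed

\section{Notes on effectivity}\label{sec:effective}

To prove Theorem \ref{thm:uniform}, we sum over right ideals of $\IF_p[G]$ instead of $\IQ[G]$. Put $N=|G|$. Since $p>N$, the algebra $\IF_p[G]$ is semisimple.

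\begin{lemma}\label{lem:ideals}
For $j\geq1$, the algebra $\IF_p[G]$ has at most $(2Np)^j$ right ideals of dimension $j$.
\end{lemma}

\begin{proof}
Write $\IF_p[G]=\prod_iM_{d_i}(\IF_{q_i})$, with at most $N$ factors. A right ideal corresponds to a choice of subspaces of the $\IF_{q_i}^{d_i}$. If these have dimensions $a_i$, then $p^j=\prod_iq_i^{a_id_i}$. This product also bounds the number of choices of subspaces with the given dimensions. Finally $\sum a_i\leq j$, which leaves at most $(N+1)^j$ possibilities for $(a_i)$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $J$ be a right ideal of $\IF_p[G]$ of dimension $j$, and let $\rho>0$ satisfy $\rho\sqrt n<p/2$. Then the set
$$S=\{z\in\IZ[G]^{2k}:\ \|z\|\leq\rho\sqrt n,\ \ z\bmod p\in J^{2k}\}$$
has at most $\big(2\pi e(\rho^2+\tfrac1{12})\big)^{kj}$ elements.
\end{lemma}

\begin{proof}
Let $Z=(Z_{i,g})$, with $1\leq i\leq2k$ and $g\in G$, be uniform on $S$. Right multiplication by $G$ preserves $S$. So $\sum_i\IE Z_{i,g}^2$ does not depend on $g$, and it is at most $n\rho^2/N=2k\rho^2$.

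Choose $I\subseteq G$ of size $j$ such that an element of $J$ is determined by its coefficients on $I$. All entries of $Z$ have absolute value below $p/2$, so $Z$ is determined by $Z'=(Z_{i,g})_{g\in I}\in\IZ^{2kj}$. Add to $Z'$ an independent uniform point of $[-\frac12,\frac12]^{2kj}$. The resulting random vector has differential entropy $\log|S|$, and its expected squared length is at most $2kj(\rho^2+\frac1{12})$. Under this constraint the Gaussian has the largest entropy, which gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
The lattice $L_h$ is stable under left multiplication by $G$, and it has covolume $p^{kN}=p^{n/2}$. Put $a=p\,n^{-4/k}$, so that $n\leq a\leq p$. Define $\rho>0$ by $2\pi e(\rho^2+\frac1{12})=a$. Then $n\rho^2\leq np/(2\pi e)<p^2/4$.

Let $z=(x,y)$ be a non-zero vector of length at most $\rho\sqrt n$. Let $J$ be the right ideal generated by the coordinates of $x$ modulo $p$. For uniform $h$, the product $xh$ is uniform on $J^k$. So $z$ can lie in $L_h$ only if $z\bmod p\in J^{2k}$. In that case $J\neq0$, and $\IP(z\in L_h)=p^{-k\dim J}$. By Lemmas \ref{lem:ideals} and \ref{lem:count},
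$$\IP\big(\lambda_1(L_h)\leq\rho\sqrt n\big)\leq\sum_{j\geq1}\left(2Np\,\frac{a^k}{p^k}\right)^j=\sum_{j\geq1}\left(\frac{2Np}{n^4}\right)^j\leq\sum_{j\geq1}(2n)^{-j}\leq\frac1n.$$
Here we used $N\leq n/8$ and $p\leq2n^2$.

For the remaining $h$, Stirling's bound $V_n\geq(2\pi e/n)^{n/2}/(2\sqrt n)$ gives
$$2^n\Delta(L_h)\geq\frac1{2\sqrt n}\left(\frac ap\right)^{n/2}\left(1-\frac{\pi e}{6a}\right)^{n/2}.$$
The middle factor equals $n^{-4N}$. The last factor is at least $2/5$, because $a\geq n\geq8$. This proves the stated bound. Finally $4N\log n=2n(\log n)/k$, which is $o(n)$ when $k/\log(2N)\to\infty$.
\end{proof}

The action of $G$ on $L_h$ is faithful, since $L_h$ contains $p\,\IZ[G]^{2k}$. Given the multiplication table of $G$, a basis of $L_h$ can be written down in polynomial time, and sampling $h$ takes $O(kn\log n)$ random bits in expectation. With $k$ of order $\log^2|G|$, we obtain for every finite group a lattice of dimension $n=O(|G|\log^2|G|)$ on which it acts faithfully. With probability at least $1-1/n$, its density is at least $2^{-n-O(n/\log n)}$.

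\end{document}
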